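\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\title{Volume polynomials of threefolds with a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cubic volume polynomials in three variables which are linear in one of the variables. Equivalently, we determine up to a multiple the classes of irreducible threefolds in $\PP^l\times\PP^m\times\PP^1$. The Hodge index theorem is known to be insufficient here. The missing conditions are sharp inequalities which interpolate between it and a strengthened reverse Khovanskii--Teissier inequality.
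\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a $d$-dimensional projective variety over an algebraically closed field. The intersection numbers of semiample divisors $D_1,\dots,D_n$ on $X$ are recorded by the polynomial
\[
\frac1{d!}\,(x_1D_1+\dots+x_nD_n)^d .
\]
Non-negative rational multiples of these polynomials are called \emph{realisable}, and their limits are the \emph{volume polynomials}. The realisation problem asks for a description of these two sets, see the survey \cite{Huh26}. It amounts to finding all inequalities between intersection numbers of nef divisors and, up to a multiple, all classes of irreducible subvarieties in products of projective spaces.

By the Hodge index theorem, volume polynomials are Lorentzian \cite{BH}. The converse was proved for two variables by Huh \cite{Huh12}, building on work of Shephard \cite{Shephard}, and for degree two by Huang, Huh, Micha{\l}ek, Wang and Wang \cite{HHMWW}. It fails for cubics in three variables. The counterexample of Br\"and\'en and Huh \cite{BH} is even linear in one variable, as are the polynomials of threefolds with a map to $\PP^1$. It violates the reverse Khovanskii--Teissier inequality
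\begin{equation}\label{eq:rkt}
(B^3)(A^2C)\le 3\,(A^2B)(B^2C)
\end{equation}
for nef divisors, see \cite{LX,JL}. Further necessary conditions for volume polynomials were found in \cite{HMWX,Zeng}. For the parallel problem about convex bodies, Folkerts \cite{Folkerts} gave a computable infinite system of inequalities and showed that no finite one exists for three bodies in $\RR^3$. To our knowledge, the algebraic problem has not been solved in any case where the Lorentzian condition is insufficient.

We solve it for ternary cubics which are linear in one variable. Apart from degenerate cases, we may rescale such that $B^2C=ABC=1$ and $A^2C=s\in(0,1]$. We show that then
\begin{equation}\label{eq:main}
B\,(B-rA)^2\le(1-r)\left(\frac{3-r}{s}\,A^2B-\frac{1-r+s+rs}{s^2}\,A^3\right)
\qquad\text{for }0\le r\le1 .
\end{equation}
For $r=1$ this is the Hodge index theorem, and for $r=0$ it improves \eqref{eq:rkt}. Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:main} and its counterpart with the roles of $A$ and $B$ exchanged form a complete system of inequalities. Moreover, every non-negative rational solution is realisable, including those on the boundary. The inequalities hold for arbitrary nef divisors $A,B,C$, but the description of all ternary cubic volume polynomials remains open.

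Section~\ref{sec:prelim} collects notation and the known results we use. In Section~\ref{sec:ineq} we prove \eqref{eq:main}, and in Section~\ref{sec:char} we show that there are no further conditions. In Section~\ref{sec:classes} we translate the result into a statement about homology classes. For $\PP^l\times\PP^2\times\PP^1$ it covers subvarieties of every dimension.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field of arbitrary characteristic. Varieties are irreducible and projective, and divisors are $\QQ$-Cartier $\QQ$-divisors. A divisor on $X$ and its pullback along a birational morphism $Y\to X$ are denoted by the same letter, and we call $Y$ a \emph{model} of $X$. We write $M\le D$ if $D-M$ is numerically equivalent to an effective divisor. On a threefold this implies $MNH\le DNH$ for all nef divisors $N$ and $H$.

We put $x^{[i]}=x^i/i!$. Recall from \cite{BH} that derivatives of Lorentzian polynomials are Lorentzian. Recall also that the support $J$ of a Lorentzian polynomial has the \emph{exchange property}: if $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, then there is an index $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in $J$.

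We need three standard facts about divisors. They can be found in \cite[Sections~1.6, 2.2 and~11.4]{Laz}; for the third one in positive characteristic see \cite{Takagi}.

\begin{lemma}\label{lem:standard}
Let $X$ be a threefold.
\begin{enumerate}
\item (Hodge index theorem) If $N,H$ are nef and $N^2H>0$, then every divisor $D$ satisfies $(D^2H)(N^2H)\le(DNH)^2$.
\item (Siu's inequality) If $M,L$ are nef, then $\vol(M-L)\ge M^3-3M^2L$.
\item (Fujita approximation) If $D$ is big and $\varepsilon>0$, then on some model of $X$ there is a nef divisor $M\le D$ with $M^3\ge\vol(D)-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:known}
The following polynomials are realisable.
\begin{enumerate}
\item $\vol(x_1K_1+\dots+x_nK_n)$ for rational polytopes $K_i\subset\RR^d$, see \cite[Section~5.4]{Fulton}.
\item $\sum_i c_i\,x^{[i]}y^{[d-i]}$ for a log-concave sequence of non-negative rational numbers $c_i$ without internal zeros, that is, every bivariate Lorentzian polynomial with rational coefficients, see \cite[Theorem~21]{Huh12}.
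\item Every quadratic Lorentzian polynomial with rational coefficients, see \cite[Theorem~1.8]{HHMWW}.
\end{enumerate}
Without the rationality assumptions they are volume polynomials.
\end{lemma}

Let $T$ be a homogeneous linear operator on the polynomials of degree at most $d$ in each variable $x_i$. Its \emph{symbol} is $T\big(\prod_i(x_i+u_i)^d\big)$, where the $u_i$ are treated as constants. Grund and S\"uss \cite{GS} proved that $T$ preserves volume polynomials if its symbol is one. By \cite[Theorem~1.12]{GHMSW} the same statement holds for realisable polynomials. We use the following special cases.

\begin{lemma}\label{lem:operators}
Each of the following operations sends realisable polynomials of degree $d$ to realisable polynomials:
\begin{enumerate}
\item the derivative $\partial_x$ with respect to one of the variables,
\item the antiderivative $x^{[i]}\mapsto x^{[i+1]}$,
\item multiplying the coefficient of $x^d$ by a rational number $\theta\in[0,1]$.
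\end{enumerate}
The same holds for volume polynomials, where $\theta$ may be real.
\end{lemma}
\begin{proof}
Up to linear factors coming from the other variables, the symbols are
\[
d(x+u)^{d-1},\qquad \frac{(x+u)^{d+1}-u^{d+1}}{d+1},\qquad (x+u)^d-(1-\theta)x^d .
\]
They are realisable by Lemma~\ref{lem:known}(2), and a product of realisable polynomials is realised on the product of the varieties. The last claim follows by taking limits.
\end{proof}

\section{An inequality for nef divisors on threefolds}\label{sec:ineq}

For $s>0$ and $a=(a_0,a_1,a_2,a_3)\in\RR^4_{\ge0}$ we consider the cubic
\[
f_{a,s}=a_0x^{[3]}+a_1x^{[2]}y+a_2xy^{[2]}+a_3y^{[3]}+z\big(x^{[2]}+xy+s\,y^{[2]}\big).
\]

\begin{definition}\label{def:P}
We set $P_a(r)\coloneqq q-2hr+gr^2$, where
\[
q=3sa_2-s^2a_0-(1+s)a_3,\qquad h=2sa_2-s^2a_1-a_3,\qquad g=(1-s)(sa_2-a_3).
\]
\end{definition}

For $a_i=A^iB^{3-i}$ the inequality $P_a(r)\ge0$ is \eqref{eq:main} multiplied by $s^2$. Note that $P_a$ depends linearly on $a$ and that
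\begin{equation}\label{eq:P1}
P_a(1)=s^2(2a_1-a_0-a_2).
\end{equation}
The extremal cases will be built from the vectors
\begin{gather*}
u=(1,\,1,\,1,\,2s-s^2),\qquad v=(2-s,\,1,\,s,\,s^2),\\
w_\rho=\big(3-\rho^2(1-s),\ 2-\rho(1-s),\ s,\ 0\big)\quad\text{for }0\le\rho\le1 .
\end{gather*}
Inserting the last two into Definition~\ref{def:P} gives
\begin{equation}\label{eq:Pvw}
P_v=0,\qquad P_{w_\rho}(r)=s^2(1-s)(r-\rho)^2 .
\end{equation}
To compare $a$ with these vectors we put
\begin{equation}\label{eq:tau}
\kappa=\frac{a_3}{s^2},\quad \tau=\frac{a_2}{s}-\kappa,
\qquad\text{so that}\qquad
h=s^2(2\tau+\kappa-a_1),\quad g=s^2(1-s)\tau .
\end{equation}
Thus, if $h=\rho g$, then $a$ and $\tau w_\rho+\kappa v$ have the same last three entries.

\begin{theorem}\label{thm:ineq}
Let $f(x,y,z)$ be a cubic volume polynomial which is congruent to $f_{a,s}$ modulo $z^2$. Then $s\le1$ and $P_a(r)\ge0$ for all $r\in[0,1]$.
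\end{theorem}

\begin{proof}
The polynomial $f$ is a limit of positive multiples of polynomials $(xB+yA+zC)^3/6$ with $A,B,C$ ample. We rescale $A$ by a factor tending to $1$ to achieve $ABC=B^2C$, and we rescale $C$, which affects neither $a$ nor the ratio $s=A^2C/ABC$. The claim is a closed condition and is linear in $a$. Hence we may assume that $A,B,C$ are ample divisors on a threefold $X$ with
\[
B^2C=ABC=1,\qquad A^2C=s,\qquad A^iB^{3-i}=a_i .
\]

The Hodge index theorem gives $s\le1$. As $(B-A)BC=0$ and $(A-sB)AC=0$, it also gives $(B-A)^2B\le0$ and $(A-sB)^2A\le0$. In other words, $P_a(1)\ge0$ and $h\ge0$. If $h\ge g$, then $P_a$ is non-increasing on $[0,1]$ and we are done.

So assume $0\le h<g$. Then $\rho\coloneqq h/g$ is a rational number in $[0,1)$, the numbers $\tau$ and $\kappa$ from \eqref{eq:tau} are positive and rational, and
\[
a_1=\tau\big(2-\rho(1-s)\big)+\kappa,\qquad a_2=(\tau+\kappa)s,\qquad a_3=\kappa s^2 .
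\]
By \eqref{eq:Pvw} it suffices to prove
\begin{equation}\label{eq:goal}
B^3\le\tau\big(3-\rho^2(1-s)\big)+\kappa(2-s).
\end{equation}

Let $\Gamma$ be the path in the $(t,\lambda)$-plane which runs straight from $(0,0)$ to $(1,\rho)$ and from there straight to $(1,1)$. For a point $(t,\lambda)$ of $\Gamma$ we define
\[
L=A+\kappa(1-s)C,\qquad D=B-\lambda L-t\tau C,\qquad N=(1-t)B+\frac{t-\lambda}{s}A .
\]
Since $\lambda\le t\le1$ on $\Gamma$, the class $N$ is ample except at the endpoint $(1,1)$. We compute
\begin{align*}
DA^2=NA^2&=s\big((1-t)\tau+(1-\lambda)\kappa\big),\\
NAB&=(1-t)a_1+(t-\lambda)(\tau+\kappa),\\
DAB&=a_1-\lambda(\tau s+\kappa)-t\tau=NAB+\tau(1-s)(\lambda-\rho t).
\end{align*}
On $\Gamma$ we have $(1-t)(\lambda-\rho t)=0$. Therefore
\begin{equation}\label{eq:DNA}
DNA=N^2A=\kappa(1-\lambda)^2+\tau(1-t)\big(2(1-\lambda)-\rho(1-s)(1-t)\big).
\end{equation}

Now let $(t,\lambda)\ne(1,1)$ be a rational point of $\Gamma$ and let $M\le D$ be a nef divisor on a model of $X$. Then
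\[
0\le MNA\le DNA=N^2A\qquad\text{and}\qquad 0\le MBC\le DBC\le1-\lambda .
\]
The Hodge index theorem turns these bounds into $M^2A\le N^2A$ and $M^2C\le(1-\lambda)^2$. Using \eqref{eq:DNA} we obtain $M^2L\le F$ and $\tau M^2C\le G$, where
\begin{align*}
F&=\kappa(2-s)(1-\lambda)^2+\tau(1-t)\big(2(1-\lambda)-\rho(1-s)(1-t)\big),\\
G&=\tau(1-\lambda)^2 .
\end{align*}
Both functions are non-negative on $\Gamma$.

At the endpoint of $\Gamma$ we have $DA^2=0$, so $D$ is not big there. Subdivide both segments of $\Gamma$ into equal steps. In a step $(\Delta t,\Delta\lambda)$ the divisor $D$ decreases by the nef divisor $\Delta\lambda\,L+\Delta t\,\tau C$. Hence Lemma~\ref{lem:peeling} below applies with the constants $F\Delta\lambda+G\Delta t$, evaluated at the start of each step. Letting the step size tend to zero we get
\begin{align*}
B^3&\le3\int_\Gamma (F\,d\lambda+G\,dt)\\
&=\kappa(2-s)+3\tau\int_0^1\Big(\rho(1-t)\big(2(1-\rho t)-\rho(1-s)(1-t)\big)+(1-\rho t)^2\Big)dt\\
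&=\kappa(2-s)+\tau\big(3\rho-\rho^2-\rho^2(1-s)\big)+\tau\big(3-3\rho+\rho^2\big).
\end{align*}
This is \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:peeling}
Let $B,L_1,\dots,L_n$ be nef divisors on a threefold $X$ and put $D_j=B-L_1-\dots-L_j$. Let $c_1,\dots,c_n\ge0$ be such that $M^2L_j\le c_j$ for every nef divisor $M\le D_{j-1}$ on a model of $X$. If $D_n$ is not big, then $B^3\le3(c_1+\dots+c_n)$.
\end{lemma}
\begin{proof}
Suppose that $B^3>3(c_1+\dots+c_n)+n\varepsilon$ for some $\varepsilon>0$. Starting from $M_0=B$, we construct nef divisors $M_j\le D_j$ on models of $X$ with
\[
M_j^3\ge B^3-3(c_1+\dots+c_j)-j\varepsilon>0 .
\]
Given $M_{j-1}$, Siu's inequality shows that $\vol(M_{j-1}-L_j)\ge M_{j-1}^3-3c_j>0$. Fujita approximation then provides a nef divisor $M_j\le M_{j-1}-L_j\le D_j$ with the required bound. In the end $M_n$ is big, and hence so is $D_n$. This is a contradiction.
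\end{proof}

\begin{remark}
Lemma~\ref{lem:peeling} is a form of the method of inner parallel bodies, see \cite{Diskant,SY}, which was carried over to divisors by Boucksom, Favre and Jonsson \cite{BFJ}. In those arguments one subtracts multiples of a single body or divisor. We get a sharp bound by following a broken path and by applying the Hodge index theorem on $A$ and on $C$ separately.
\end{remark}

\begin{corollary}
Let $A,B,C,H_1,\dots,H_{d-3}$ be nef divisors on a $d$-dimensional variety, and multiply all triple products by $H_1\cdots H_{d-3}$. If $B^2C=ABC=1$ and $A^2C=s>0$, then \eqref{eq:main} holds. The same is true for mixed volumes of convex bodies in $\RR^d$.
\end{corollary}
\begin{proof}
Nef divisors are limits of ample ones and convex bodies are limits of rational polytopes, so in both cases we have a volume polynomial in $d$ variables. We differentiate once with respect to the variable of each $H_i$ and then set these variables to zero. By Lemma~\ref{lem:operators} the result is a cubic volume polynomial, and Theorem~\ref{thm:ineq} applies.
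\end{proof}

\section{A characterisation of the cubics which are linear in one variable}\label{sec:char}

Consider a cubic with non-negative coefficients of the form
\[
f=a_0x^{[3]}+a_1x^{[2]}y+a_2xy^{[2]}+a_3y^{[3]}+z\big(b_0x^{[2]}+b_1xy+b_2y^{[2]}\big).
\]
If $b_0b_1b_2>0$, then replacing $y$ by $b_0y/b_1$ and $z$ by $z/b_0$ brings $f$ into the form $f_{a,s}$, with a rescaled vector $a$ and with $s=b_0b_2/b_1^2$. Such a substitution does not affect the property of being a volume polynomial, nor realisability if the coefficients are rational. Exchanging the first two variables gives
\begin{equation}\label{eq:star}
f_{a,s}(sy,\,x,\,z/s)=f_{a^*,s}(x,y,z),\qquad\text{where }a^*\coloneqq(a_3,\ sa_2,\ s^2a_1,\ s^3a_0).
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be as above.
\begin{enumerate}
\item If $b_0b_1b_2=0$, then $f$ is a volume polynomial if and only if it is Lorentzian.
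\item If $f=f_{a,s}$ with $s>0$, then $f$ is a volume polynomial if and only if $s\le1$ and
\[
P_a(r)\ge0\quad\text{and}\quad P_{a^*}(r)\ge0\qquad\text{for all }r\in[0,1].
\]
\end{enumerate}
In both cases a volume polynomial with rational coefficients is realisable.
\end{theorem}

\begin{proof}
We start with (1), where only sufficiency needs a proof. Let $f$ be Lorentzian. If all $b_i$ vanish, we use Lemma~\ref{lem:known}(2). Otherwise $b_1^2\ge b_0b_2$ shows that $b_0b_2=0$, and by symmetry we may assume $b_2=0$. Then $a_3=0$, since the exchange property for $y^3$ and a monomial containing $z$ would put $y^2z$ into the support. So $x$ divides $f$, and $f$ is the antiderivative of the Lorentzian quadric $\partial_xf$. The claim follows from Lemma~\ref{lem:known}(3) and Lemma~\ref{lem:operators}.

The conditions in (2) are necessary by Theorem~\ref{thm:ineq} and \eqref{eq:star}. Assume conversely that they hold. By \eqref{eq:P1} they include
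\begin{equation}\label{eq:hodge}
a_0\le2a_1-a_2,\qquad a_3\le2sa_2-s^2a_1 .
\end{equation}
We say that $\bar a$ \emph{dominates} $a$ if $\bar a_1=a_1$, $\bar a_2=a_2$, $\bar a_0\ge a_0$ and $\bar a_3\ge a_3$. By Lemma~\ref{lem:operators}(3) and Lemma~\ref{lem:polytopes} below, it is enough to dominate $a$ or $a^*$ by a non-negative combination of two of the vectors $u,v,w_\rho$. All parameters chosen in the following are rational if $a$ and $s$ are.

\emph{Case 1: $sa_1\le a_2\le a_1$.} Write $(a_1,a_2)=\alpha(1,1)+\beta(1,s)$ with $\alpha,\beta\ge0$, taking $\beta=0$ if $s=1$. Both $u$ and $v$ satisfy the two inequalities \eqref{eq:hodge} with equality. Hence $\alpha u+\beta v$ dominates $a$.

\emph{Case 2: $a_2<sa_1$.} Put $c=(1+s)a_2-sa_1$ and $\bar a_3=\max(a_3,c)$. Let $g,h,\tau,\kappa$ be the quantities from Definition~\ref{def:P} and \eqref{eq:tau} for the vector $(a_0,a_1,a_2,\bar a_3)$. We have
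\[
2sa_2-s^2a_1-c=(1-s)(sa_1-a_2)\ge0,
\]
which together with \eqref{eq:hodge} gives $h\ge0$. Moreover
\[
g-h=s(\bar a_3-c)\ge0\qquad\text{and}\qquad s^2\tau=h+s(sa_1-a_2)>0 .
\]
So $h=\rho g$ for some $\rho\in[0,1]$, and we choose $\rho=1$ if $\bar a_3=c$. The last three entries of $\bar a=\tau w_\rho+\kappa v$ are $a_1,a_2,\bar a_3$. Either $\bar a_3=a_3$, or $\rho=1$, in which case $P_a(\rho)$ does not involve $a_3$. Since $P_{\bar a}(\rho)=0$ by \eqref{eq:Pvw}, we get in both situations
\[
s^2(\bar a_0-a_0)=P_a(\rho)-P_{\bar a}(\rho)\ge0 .
\]
Hence $\bar a$ dominates $a$.

\emph{Case 3: $a_2>a_1$.} As $(a^*)^*=s^3a$, the vector $a^*$ satisfies the conditions of the theorem, and it falls under Case~2.
\end{proof}

\begin{lemma}\label{lem:polytopes}
Let $0<s\le1$ and $0\le\rho\le1$. Let $a',a''$ be two of the vectors $u,v,w_\rho$, and let $a=\alpha a'+\beta a''$ with $\alpha,\beta\ge0$. Then there are polytopes $K,K'\subset\RR^3$ with
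\[
f_{a,s}=\vol\big(xK+yK'+z[0,e_3]\big).
\]
They are rational if $s,\rho,\alpha,\beta$ are. In particular, $f_{a,s}$ is a volume polynomial, and it is realisable in the rational case.
\end{lemma}

\begin{proof}
We start from a pair of triangles as in Shephard's construction \cite{Shephard}, namely $R=\conv(0,e_1,e_2)$ and $S=\conv(0,e_1,se_2)\subset R$. For $x,y\ge0$ we have
\[
xR+yS=\{p\in\RR^2_{\ge0}\mid \ell_1(p)\ge0,\ \ell_2(p)\ge0\},
\]
where $\ell_1=x+y-p_1-p_2$ and $\ell_2=x+sy-sp_1-p_2$. For $i=1,2$ this polygon arises from the triangle $\{p\ge0,\ \ell_i\ge0\}$ by removing a triangle $T_i$. Here $T_1$ has the vertices $(y,x)$, $(0,x+y)$, $(0,x+sy)$, and $T_2$ has the vertices $(y,x)$, $(x+y,0)$, $(x/s+y,0)$. In particular
\begin{equation}\label{eq:area}
\area(xR+yS)=\tfrac12\big((x+y)^2-(1-s)y^2\big)=x^{[2]}+xy+s\,y^{[2]} .
\end{equation}

For concave piecewise affine functions $\varphi\ge0$ on $R$ and $\psi\ge0$ on $S$, let $K_\varphi$ and $K_\psi$ be the polytopes between the plane $\RR^2\times\{0\}$ and their graphs. We first obtain each of $u,v,w_\rho$ as the coefficient vector of $V=\vol(xK_\varphi+yK_\psi)$ in the basis $x^{[3-i]}y^{[i]}$.

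For $u$ take $\varphi=\psi=1-p_1-p_2$. Then $xK_\varphi+yK_\psi$ is bounded from above by the graph of $\ell_1$. Subtracting the integral over $T_1$ from the volume of a simplex gives
\[
V=\tfrac16\big((x+y)^3-(1-s)^2y^3\big).
\]
For $v$ take $\varphi=1-sp_1-p_2$ and $\psi=s-sp_1-p_2$. The same computation with $\ell_2$ and $T_2$ gives
\[
V=\tfrac1{6s}\big((x+sy)^3-(1-s)^2x^3\big).
\]
For $w_\rho$ take $\psi=0$ and let $K_\varphi$ be the convex hull of $R\times\{0\}$ and $((1-\rho)R+\rho S)\times\{1\}$. It has the required form because $S\subset R$. The slice of $xK_\varphi+yK_\psi$ at height $xt$ is $x(1-\rho t)R+(y+\rho tx)S$. By \eqref{eq:area},
\[
V=\frac x2\int_0^1\big((x+y)^2-(1-s)(y+\rho tx)^2\big)\,dt .
\]
In each of the three cases, expanding $V$ gives the stated vector.

Finally, let $(\varphi',\psi')$ and $(\varphi'',\psi'')$ be the pairs belonging to $a'$ and $a''$, and set
\begin{align*}
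K&=\{(p,\zeta)\in R\times\RR\mid-\beta\varphi''(p)\le\zeta\le\alpha\varphi'(p)\},\\
K'&=\{(p,\zeta)\in S\times\RR\mid-\beta\psi''(p)\le\zeta\le\alpha\psi'(p)\}.
\end{align*}
The upper boundary of $xK+yK'$ depends only on the upper boundaries of $K$ and $K'$, and likewise for the lower one. So $\vol(xK+yK')$ has the coefficient vector $\alpha a'+\beta a''$. Adding $z[0,e_3]$ increases the volume by $z$ times the area \eqref{eq:area}. The last claim follows from Lemma~\ref{lem:known}(1).
\end{proof}

\begin{remark}
For a Lorentzian polynomial $f_{a,s}$ we have $h\ge0$ and $P_a(1)\ge0$. Then $P_a$ is non-negative on $[0,1]$ if and only if $h\ge g$ or $h^2\le gq$. Thus Theorem~\ref{thm:main} describes an explicit semialgebraic set, which does not depend on the ground field.
\end{remark}

\section{Subvarieties of products of projective spaces}\label{sec:classes}

Let $H_1,H_2,H_3$ be the hyperplane classes of $\PP=\PP^l\times\PP^m\times\PP^1$. A rational class $\eta\ne0$ of dimension $d$ on $\PP$ is determined by the polynomial
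\[
f_\eta=\frac1{d!}\,(xH_1+yH_2+zH_3)^d\cdot\eta .
\]
Some positive multiple of $\eta$ is the class of an irreducible subvariety if and only if $f_\eta$ is realisable. We recall the argument for the non-trivial direction. Suppose that $f_\eta$ is realised by divisors $D_1,D_2,D_3$ on $X$. After passing to a common multiple they are base point free. Their sum is big, so the image of the morphism given by $D_i$ has dimension equal to the degree of $f_\eta$ in the $i$-th variable. Composing with general linear projections we obtain a generically finite morphism $X\to\PP$ which pulls $H_i$ back to $D_i$. The class of its image is a positive multiple of $\eta$.

Hence Theorem~\ref{thm:main} determines the classes of irreducible threefolds in $\PP$ up to a multiple, for all $l$ and $m$. We conclude with two further consequences.

\subsection*{Subvarieties of $\PP^l\times\PP^2\times\PP^1$}
Let $m=2$ and $d\ge3$. Then $x^{d-3}$ divides $f_\eta$, so $f_\eta$ is recovered from the cubic $\partial_x^{d-3}f_\eta$ by taking antiderivatives. By Lemma~\ref{lem:operators}, a positive multiple of $\eta$ is the class of an irreducible subvariety if and only if this cubic has non-negative coefficients and satisfies the conditions of Theorem~\ref{thm:main}. Together with the known cases $d\le2$, this solves the realisation problem for $\PP^l\times\PP^2\times\PP^1$ in every dimension.

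\subsection*{The cubic of Br\"and\'en and Huh}
For $c\ge0$ and $6\le e\le8$ consider
\[
c\,x^3+3e\,x^2y+6xy^2+z\,(6x^2+12xy+3y^2).
\]
After rescaling this is $f_{a,s}$ with $s=\frac12$ and $a=(c,e,2,0)$. It is Lorentzian if and only if $c\le2e-2$, and \eqref{eq:rkt} says that $c\le12$. The counterexample in \cite{BH} is the case $(c,e)=(14,8)$. The last three entries of $a$ are those of $4w_\rho$ with $\rho=(8-e)/2$. So the cubic is a volume polynomial if and only if
\[
c\le12-\tfrac12(8-e)^2 .
\]
This parabola touches the Hodge bound at $e=6$ and the bound \eqref{eq:rkt} at $e=8$, and it lies strictly below both in between. For instance, $(c,e)=(12,7)$ satisfies both of them but does not give a volume polynomial.

\end{document}
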